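\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lmax}{\lambda_{\max}}

\title{Online Packing and Covering with\\ Arbitrary Convex Polynomial Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online covering problem
\[ \min\,\{f(x) \mid Ax\ge \mathbf 1,\ x\ge 0\}, \]
in which the rows of the non-negative matrix $A$ arrive one at a time and $x$ may only increase, together with the related packing and load balancing problems. The primal-dual framework for these problems requires the convex objective $f$ to have a monotone gradient. We remove this requirement for all polynomials. If $f$ is \emph{any} convex non-decreasing polynomial of degree $p$, we obtain the competitive ratio $O(p^2\log d)^p$, where $d$ is the row sparsity, and we prove a matching lower bound for large $d$. For fractional load balancing and profit maximization with homogeneous costs we determine the optimal worst-case ratios exactly. The main tool is an inequality that replaces supermodularity and follows from the quadrature formula behind Markov's inequality for polynomials.

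\medskip
The framework holds over any convex cone. It gives competitive algorithms for covering with semidefinite or hyperbolic packing constraints, a tight $\Theta(\log^2K)$ bound for balancing $K\times K$ positive semidefinite matrices, and posted prices for non-separable production costs. It also gives an integral algorithm for online set cover with any convex polynomial cost, which improves the best known ratio even when the gradient is monotone.
\end{abstract}

\section{Introduction}

In \emph{online convex covering} we are given a convex non-decreasing function $f:\RR^n_+\to\RR_+$ and must solve
\begin{equation}\label{eq:cover}
\min\,\{f(x)\ :\ Ax\ge \mathbf 1,\ x\ge 0\}.
\end{equation}
The matrix $A$ is non-negative and has at most $d$ non-zero entries per row. Its rows $a_1,a_2,\dots$ arrive online, and each must be satisfied on arrival without decreasing any variable.

On the packing side we consider \emph{online allocation}. In round $t$ a set $\cO_t$ of options is revealed. Each option is a pair $(v,y)$ of a value and a load vector, and one option $(v_t,y_t)$ must be chosen irrevocably. The goal is
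\begin{equation}\label{eq:alloc}
\max\ \sum_t v_t-f\Big(\sum_t y_t\Big).
\end{equation}
When all values are zero this is \emph{load balancing}, where we minimize $f(\sum_ty_t)$. When a round may be skipped it is \emph{profit maximization with production cost $f$}. An instance is \emph{fractional} if every $\cO_t$ is convex.

Buchbinder, Chen, Gupta, Nagarajan and Naor~\cite{BCGNN14} gave a general framework for such problems, as did~\cite{ACP14,CHK15}; the three papers were merged in~\cite{ABC16}. For objectives that grow like a polynomial of degree $p$, it covers with ratio $O(p\log d)^p$. The framework rests on one assumption beyond convexity:
\begin{equation}\label{eq:mono}
x\le x'\quad\Longrightarrow\quad \nabla f(x)\le\nabla f(x').
\end{equation}
Under~\eqref{eq:mono}, every price the algorithm ever sees is dominated by the final one, and the final price certifies near-optimality. Polynomials with non-negative coefficients satisfy~\eqref{eq:mono}, but convex non-decreasing polynomials in general do not. For example, if $w_1,w_2,w_3$ are unit vectors in the plane at angles of $120^\circ$, then
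\[
\tr\Big(\sum_j x_jw_jw_j^{\intercal}\Big)^3=\sum_j x_j^3+\frac34\sum_{i\ne j}x_i^2x_j-\frac34x_1x_2x_3
\]
is convex and non-decreasing on $\RR^3_+$, and its mixed derivative $\partial_2\partial_3$ is negative at $(1,0,0)$. Objectives of this kind appear as soon as linear packing constraints are replaced by semidefinite ones.

This paper shows that polynomials do not need~\eqref{eq:mono}, and determines the cost of dropping it. Let $f$ be any polynomial of degree $p$ that is convex and non-decreasing on $\RR^n_+$, and put
\[ \alpha_p=\frac1{\sin^2(\pi/2p)}\in\Big[\frac4{\pi^2}p^2,\ p^2\Big]. \]
\begin{itemize}
\item \emph{Covering.} The primal algorithm of~\cite{BCGNN14} maintains a solution $x$ with
\[ f(x)\le f\big(4p^2\ln(1+2d)\cdot z\big)\qquad\text{for every feasible }z. \]
It is therefore $O(p^2\log d)^p$-competitive (Theorem~\ref{thm:cover}). No algorithm has a worst-case ratio below $((\alpha_p-o(1))\ln d)^p$ as $d\to\infty$ (Theorem~\ref{thm:lower}). If instead the Fenchel conjugate of the objective is such a polynomial, the factor $4\ln(1+2d)$ disappears (Theorem~\ref{thm:conj}).

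\item \emph{Allocation.} A deterministic greedy algorithm, which needs no fractional relaxation, does at least as well as any offline solution whose load is multiplied by $p^2$ (Theorem~\ref{thm:greedy}). For fractional instances, $p^2$ can be replaced by $\alpha_p$ (Theorem~\ref{thm:opt}), and by nothing smaller. Over homogeneous $f$, the optimal ratio is \emph{exactly} $\alpha_p^{\,p}$ for fractional load balancing and \emph{exactly} $\alpha_p^{\,p/(p-1)}$ for fractional profit maximization.
\end{itemize}
Thus dropping~\eqref{eq:mono} turns $p$ into $\Theta(p^2)$, and the bounds still do not depend on the dimension, the number of rounds, or the size of the coefficients. We apply the framework to the following problems.

\begin{itemize}
\item \emph{Semidefinite Packing Constraints.} Given positive semidefinite $K\times K$ matrices $P_j$, we minimize $\lmax(\sum_jx_jP_j)$ subject to online covering constraints. We obtain the ratio $O(\log^2K\log d)$. For diagonal matrices this is mixed packing and covering, where the optimal ratio is $\Theta(\log K\log d)$~\cite{ABFP13,BCGNN14}. We show that the extra logarithm is necessary in general. The upper bound extends to hyperbolicity cones.

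\item \emph{Matrix Load Balancing.} In each round we pick one of several positive semidefinite matrices, and we minimize the largest eigenvalue of the sum. The optimal ratio is $\Theta(\log^2K)$, and a deterministic greedy rule attains it. Every unitarily invariant norm admits the ratio $O(\log^4K)$.

\item \emph{Set Cover with Polynomial Costs.} For $r$ elements, each lying in at most $d$ of the $n$ sets, we give a randomized integral algorithm with ratio $O(p^2\log d\,(p+\log r))^p$. Under~\eqref{eq:mono} its ratio is $O(p\log d\,(p+\log r))^p$. The best previous bound for general costs, which needs~\eqref{eq:mono}, is $O(p^2\log n\log r\log\log r)^p$~\cite{KMPS25}.

\item \emph{Profit Maximization with Production Costs.} For every homogeneous convex non-decreasing polynomial cost of degree $p\ge2$, posted prices achieve the ratio $p^{2p/(p-1)}=O(p^2)$ for divisible goods. This was known, with ratio $O(p)$, for non-negative coefficients~\cite{CHK15}.
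\end{itemize}

Three limitations should be noted. We give no general guarantee for non-polynomial objectives that violate~\eqref{eq:mono}. The covering lower bounds need $d$ to be large in terms of $p$ or $K$. Finally, the algorithm that attains the exact constant $\alpha_p$ computes a fixed point in each round, and we do not bound its running time.

\subsection{Techniques and Paper Outline}

All of our basic algorithms pay the current marginal cost. To analyze them we must bound what the optimum would have paid for its own loads $y_t$ at the algorithm's states $x_t$, that is, $\sum_t[f(x_t+y_t)-f(x_t)]$. Under~\eqref{eq:mono} one moves every $x_t$ up to the final state, and the sum telescopes. Without~\eqref{eq:mono}, the marginal cost of $y_t$ may collapse when we move away from $x_t$.

For a polynomial it cannot stay collapsed. Restrict the marginal cost of $y_t$ to the segment from $x_t$ to a multiple of the optimum's current load. The result is a \emph{non-negative} univariate polynomial of degree less than $p$. Its value at the endpoint $x_t$ is therefore at most the sum of its values at $p$ Chebyshev nodes of the segment. Each node is a fixed mixture of the two loads. Along such a mixture the marginal costs telescope, using only that $f$ is convex and non-decreasing.

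In \S\ref{sec:general} we prove the resulting \emph{chain inequality} and use it to analyze covering and allocation. The applications are in \S\ref{sec:apps}. In \S\ref{sec:optimal} we build a potential function from the same nodes, which gives the constant $\alpha_p$, and we prove the lower bounds.

\subsection{Related Work}

Online covering with linear objectives goes back to~\cite{AAABN09,BN09}, and the ratio $O(\log d)$ is from~\cite{GN14}. Greedy load balancing for $\ell_p$-norms is due to Awerbuch et al.~\cite{AAG95}. Pricing at a multiple of the marginal production cost follows~\cite{BGMS11,HK15,CHK15}. The covering and greedy algorithms of \S\ref{sec:general} come from this literature; our contribution there is the analysis.

Later work moved beyond~\eqref{eq:mono} for particular families of norms. Nagarajan and Shen~\cite{NS17} treat sums of $\ell_q$-norms. Kesselheim, Molinaro and Singla~\cite{KMS24} approximate symmetric norms by norms that have a power satisfying~\eqref{eq:mono}, and they show that some monotone norms have no good approximation of this kind. Kesselheim, Molinaro, Patton and Singla give integral algorithms for these classes~\cite{KMPS25}. They also derive the existence of fractional algorithms from martingale inequalities, for Orlicz, symmetric and Lov\'asz extension norms~\cite{KMPS26}. None of these papers treats general polynomials or spectral objectives.

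In the semidefinite setting, Elad, Kale and Naor~\cite{EKN16} minimize a linear objective under semidefinite covering constraints. Eghbali, Saunderson and Fazel~\cite{ESF18} maximize concave functions over the semidefinite cone using a diminishing-returns condition on the gradient.

The order $p^2$ is familiar from Junge's noncommutative Doob inequality~\cite{Jun02}, for which Junge and Xu~\cite{JX05} showed it to be optimal. For the particular objective $\tr X^p$, that inequality and the minimax method of~\cite{KMPS26} would give, non-constructively, a fractional load balancing algorithm of the right order. This route does not apply to general polynomials. Our lower bound is an online version of the triangular truncation example of~\cite{JX05}. The algorithm of \S\ref{sec:opt-alg} is inspired by the posterior matching rule of~\cite{KMPS26} and by the Burkholder method in online learning~\cite{FRS18}.

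\section{The General Framework}\label{sec:general}

Let $\cC\subseteq\RR^n$ be a closed convex cone, and write $x\preceq x'$ if $x'-x\in\cC$. For covering problems $\cC=\RR^n_+$. An \emph{objective} is a continuous convex function $f:\cC\to\RR$ that is non-decreasing with respect to $\preceq$ and has $f(0)=0$. (A non-negative constant term only improves our ratios.) It is a \emph{polynomial objective of degree $p$} if it is the restriction to $\cC$ of a polynomial of degree at most $p$. Nothing is assumed outside $\cC$. We often use the following consequence of convexity: for $x,y\in\cC$ and $m\ge1$,
\begin{equation}\label{eq:conv}
\ip{\nabla f(x)}{y}\ \le\ f(x+y)-f(x)\ \le\ \frac{f(x+my)-f(x)}m ,
\end{equation}
where the first inequality needs $f$ to be differentiable.

\begin{defn}
Let $p\ge1$ be an integer and $\Lambda\ge p$. An objective $f$ is \emph{$(p,\Lambda)$-regular} if
\begin{enumerate}
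\item[(a)] $f(sx)\le(4s)^pf(x)$ for all $x\in\cC$ and $s\ge1$; and
\item[(b)] for all $x_1\preceq\dots\preceq x_T\preceq x$ in $\cC$ and all $y_1,\dots,y_T\in\cC$ with sum $Y$,
\begin{equation}\label{eq:chain}
\sum_{t=1}^T\big[f(x_t+y_t)-f(x_t)\big]\ \le\ \Big(1-\frac1p\Big)f(x)+\frac1p\,f(\Lambda Y).
\end{equation}
\end{enumerate}
\end{defn}

We call~\eqref{eq:chain} the \emph{chain inequality}. Linear objectives are $(p,\Lambda)$-regular, and so is any sum of $(p,\Lambda)$-regular objectives.

\subsection{The Chain Inequality}

\begin{thm}\label{thm:chain}
Every polynomial objective of degree $p$ is $(p,p^2)$-regular.
\end{thm}

We first record some classical identities. For $k=0,\dots,p-1$ let
\[ \sigma_k=\sin^2\frac{(2k+1)\pi}{2p},\qquad \rho_k=\sin^2\frac{k\pi}{p}. \]
Note that $\rho_0=0$, that $\sigma_k\ge\sigma_0=1/\alpha_p\ge1/p^2$ for all $k$, and that $\rho_k>\sigma_0$ for $k\ge1$.

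\begin{lemma}\label{lem:nodes}
The following hold, with all sums over $k=0,\dots,p-1$.
\begin{enumerate}
\item[(i)] $\sum_kQ(\sigma_k)=\sum_kQ(\rho_k)$ for every polynomial $Q$ of degree at most $p-1$.
\item[(ii)] $\sum_k1/\sigma_k=p^2$.
\item[(iii)] If $p\ge2$, then $\sum_k1/(\rho_k-\sigma_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Q(\sin^2\theta)$ is a linear combination of $e^{2im\theta}$ with $|m|\le p-1$. Summing it over the $p$ points $\theta+k\pi/p$ cancels every term with $m\neq0$, so the sum does not depend on $\theta$. Taking $\theta=\pi/2p$ and $\theta=0$ gives (i).

Let $R_0$ be the polynomial of degree $p$ with $R_0(\sin^2\theta)=\sin^2(p\theta)$. Then $R_0(\rho_k)=0$, $R_0(\sigma_k)=1$ and $R_0'(0)=p^2$. Applying (i) to $R_0(s)/s$ gives (ii). If $p\ge2$, then $\sigma_0$ is an interior maximum of $R_0$ on $[0,1]$, so $R_0'(\sigma_0)=0$. Hence the polynomial $(R_0(s)-1)/(s-\sigma_0)$ vanishes at every $\sigma_k$, and applying (i) to it gives (iii).
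\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The polynomial $u\mapsto f(ux)$ takes values in $[0,f(x)]$ on $[0,1]$. By the extremal property of the Chebyshev polynomial $T_p$~\cite{Riv90}, its value at $s\ge1$ is at most $T_p(2s-1)f(x)\le(4s)^pf(x)$. This proves (a).

For (b), let $\Lambda=p^2$, $x_{T+1}=x$ and $Y_t=y_1+\dots+y_t$. For $u\in[0,1]$ define
\[ Z_t(u)=(1-u)x_t+u\Lambda Y_{t-1}\in\cC,\qquad Q_t(u)=f(Z_t(u)+y_t)-f(Z_t(u)). \]
The map $w\mapsto f(w+y_t)-f(w)$ is a polynomial of degree at most $p-1$, hence so is $Q_t$. Since $f$ is non-decreasing, $Q_t\ge0$ on $[0,1]$. By Lemma~\ref{lem:nodes}(i),
\begin{equation}\label{eq:extrap}
f(x_t+y_t)-f(x_t)=Q_t(0)\ \le\ \sum_kQ_t(\rho_k)=\sum_kQ_t(\sigma_k).
\end{equation}
Fix $u=\sigma_k$. Then $u\Lambda\ge1$, and $Z_t(u)+u\Lambda y_t=(1-u)x_t+u\Lambda Y_t\preceq Z_{t+1}(u)$. So~\eqref{eq:conv} gives
\[ u\Lambda\,Q_t(u)\ \le\ f(Z_t(u)+u\Lambda y_t)-f(Z_t(u))\ \le\ f(Z_{t+1}(u))-f(Z_t(u)). \]
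Summing over $t$, and using $f\ge0$ and convexity, we get
\[ u\Lambda\sum_tQ_t(u)\ \le\ f\big((1-u)x+u\Lambda Y\big)\ \le\ (1-u)f(x)+uf(\Lambda Y). \]
By~\eqref{eq:extrap} and Lemma~\ref{lem:nodes}(ii), the left side of~\eqref{eq:chain} is therefore at most
\[ \frac1\Lambda\sum_k\Big[\Big(\frac1{\sigma_k}-1\Big)f(x)+f(\Lambda Y)\Big]=\frac{p^2-p}{p^2}f(x)+\frac p{p^2}f(\Lambda Y).\qedhere \]
\end{proof}

The objectives of the earlier framework are regular too, so all results below apply to them.

\begin{lemma}\label{lem:mono}
Let $f$ be a differentiable objective on $\RR^n_+$ that satisfies~\eqref{eq:mono} and $\ip{\nabla f(x)}{x}\le pf(x)$ for an integer $p\ge1$. Then $f$ is $(p,2p)$-regular.
\end{lemma}

\begin{proof}
The growth condition gives $f(sx)\le s^pf(x)$ for $s\ge1$. By~\eqref{eq:mono}, the $t$-th term of~\eqref{eq:chain} is at most $f(x+Y_t)-f(x+Y_{t-1})$, so the sum is at most $f(x+Y)-f(x)$. With $u=1/2p$,
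\[ f(x+Y)\le(1-u)f\Big(\frac x{1-u}\Big)+uf\Big(\frac Yu\Big)\le(1-u)^{1-p}f(x)+\frac1{2p}f(2pY). \]
Bernoulli's inequality gives $(1-u)^{1-p}-1\le\frac{p-1}{p+1}\le1-\frac1p$.
\end{proof}

\subsection{Online Covering}

Let $f$ be a continuously differentiable objective on $\RR^n_+$. Assume for now that its partial derivatives are positive. The following is the primal update of~\cite{BCGNN14}; we do not need its dual variables.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Covering Algorithm.} Start from $x=0$. In round $t$, while $\ip{a_t}{x}<1$, advance a continuous clock $\tau$ and raise every $x_j$ with $a_{tj}>0$ at rate
\[ \frac{dx_j}{d\tau}=\frac{a_{tj}x_j+1/d}{\nabla_jf(x)}. \]
\end{minipage}}
\medskip

During a round $x$ stays in a compact set on which the rates are bounded away from zero and infinity. So each round ends in finite time.

\begin{thm}\label{thm:cover}
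If $f$ is $(p,\Lambda)$-regular, then the final solution satisfies $f(x)\le f(4\Lambda\ln(1+2d)\,z)$ for every feasible $z$. In particular, the algorithm is $(16p^2\ln(1+2d))^p$-competitive for every polynomial objective of degree $p$.
\end{thm}

\begin{proof}
Whenever the clock runs, $\frac{d}{d\tau}f(x)=\sum_{j:a_{tj}>0}(a_{tj}x_j+1/d)\le2$. We charge this cost to a vector $Y$ that starts at $0$. Let $J=\{j:x_j\le2z_j\}$ at the current time, and raise $Y_j$ for $j\in J$ at rate
\[ \frac{dY_j}{d\tau}=\frac{4\min\{a_{tj}z_j,1\}}{\nabla_jf(x)}. \]
The coordinates outside $J$ contribute at most $\frac12\ip{a_t}{x}<\frac12$ to $\ip{a_t}{z}\ge1$. Hence $\sum_{j\in J}\min\{a_{tj}z_j,1\}\ge\frac12$, which means $\ip{\nabla f(x)}{dY/d\tau}\ge2$. Writing $x^\tau,Y^\tau$ for the values at time $\tau$ and $x,Y$ for the final values, we obtain
\[ f(x)\ \le\ \int\ip{\nabla f(x^\tau)}{dY^\tau}\ \le\ \Big(1-\frac1p\Big)f(x)+\frac1pf(\Lambda Y). \]
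The second inequality holds for every Riemann--Stieltjes sum of the integral, by~\eqref{eq:conv} and~\eqref{eq:chain}, and hence in the limit. Thus $f(x)\le f(\Lambda Y)$.

It remains to bound $Y$. If $z_j=0$ then $Y_j=0$. Otherwise $Y_j$ grows only while $x_j$ grows and $x_j\le2z_j$, and then
\[ \frac{dY_j}{dx_j}=\frac{4\min\{a_{tj}z_j,1\}}{a_{tj}x_j+1/d}\le\frac{4z_j}{x_j+z_j/d}, \]
as one checks separately for $a_{tj}z_j\le1$ and $a_{tj}z_j>1$. Integrating over $x_j\in[0,2z_j]$ gives $Y_j\le4z_j\ln(1+2d)$. The last assertion follows from Theorem~\ref{thm:chain} and property (a).
\end{proof}

\begin{rem}
If partial derivatives may vanish, run the algorithm on the regular objective $f(x)+\varepsilon\sum_jx_j$. This adds $4\varepsilon\Lambda\ln(1+2d)\sum_jz_j$ to the bound. For each prefix of the input, the solutions lie in a compact box that does not depend on $\varepsilon$. Their limit along a fixed ultrafilter as $\varepsilon\to0$ is thus an online algorithm that satisfies Theorem~\ref{thm:cover} exactly.
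\end{rem}

\subsubsection{Objectives with a Polynomial Conjugate}

The chain inequality can also be applied on the dual side. Let $g$ be a continuously differentiable $(p,\Lambda)$-regular objective on $\RR^n_+$ with $p\ge2$, and let $f(x)=g^\star(x)=\sup_{\mu\ge0}\{\ip{x}{\mu}-g(\mu)\}$. Put $s=\Lambda/p$ and maintain $\mu=\sum_ty_ta_t$. In round $t$, raise the scalar $y_t$ from zero until $\ip{a_t}{\nabla g(\mu)}\ge s$. Let $x_j$ be the largest value of $\nabla_jg(\mu)/s$ seen so far. Then $x$ is feasible and non-decreasing.

\begin{thm}\label{thm:conj}
This algorithm guarantees $f(x)\le f(\Lambda z)$ for every feasible $z$.
\end{thm}

\begin{proof}
If some round never ends, then $g$ has slope below $s<\Lambda$ along a ray of direction $a_t$. In that case $f(\Lambda z)=\infty$ for every feasible $z$, and any solution will do. Otherwise $g(\mu)\le s\sum_ty_t\le s\ip{z}{\mu}$. So $pg(\mu)\le\ip{\Lambda z}{\mu}\le f(\Lambda z)+g(\mu)$, that is, $(p-1)g(\mu)\le f(\Lambda z)$.

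Let $\mu^{(j)}$ be a value of $\mu$ at which $\nabla_jg$ attained its maximum. After sorting, the points $\mu^{(j)}$ form a chain below the final $\mu$. For any $Y\ge0$, apply~\eqref{eq:conv} and~\eqref{eq:chain} with the increments $Y_je_j$, where $e_j$ is the $j$-th unit vector:
\[ \ip{x}{\Lambda Y}=p\sum_jY_j\nabla_jg(\mu^{(j)})\le(p-1)g(\mu)+g(\Lambda Y). \]
Taking the supremum over $Y$ gives $f(x)\le(p-1)g(\mu)$.
\end{proof}

\subsection{Online Allocation}

We now turn to~\eqref{eq:alloc}, over any cone. Each $\cO_t\subseteq\RR\times\cC$ is non-empty and compact, and may be finite. Let $\mu_t=y_1+\dots+y_t$ be the algorithm's load after round $t$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Greedy Algorithm.} In round $t$, choose $(v_t,y_t)\in\cO_t$ to maximize
\[ v-p\,\big[f(\mu_{t-1}+y)-f(\mu_{t-1})\big]. \]
\end{minipage}}

\begin{thm}\label{thm:greedy}
Let $f$ be $(p,\Lambda)$-regular. Let $V,\mu$ be the total value and load of the algorithm, and $V^*,Y^*$ those of any offline solution. Then
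\begin{equation}\label{eq:guarantee}
V-f(\mu)\ \ge\ V^*-f(\Lambda Y^*).
\end{equation}
In particular, $f(\mu)\le f(\Lambda Y^*)$ for load balancing.
\end{thm}

\begin{proof}
Compare the greedy choice with the offline choice $(v_t^*,y_t^*)$ in each round and sum. By~\eqref{eq:chain},
\[ V-pf(\mu)\ \ge\ V^*-p\sum_t\big[f(\mu_{t-1}+y_t^*)-f(\mu_{t-1})\big]\ \ge\ V^*-(p-1)f(\mu)-f(\Lambda Y^*).\qedhere \]
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Semidefinite Packing Constraints}\label{sec:sdp}

Let $\cC$ be the cone of positive semidefinite Hermitian $K\times K$ matrices, $K\ge2$, and let $p\ge1$ be an integer. The function $\tr X^p$ is a polynomial objective on $\cC$: it is convex there, and its gradient $pX^{p-1}$ is positive semidefinite. Its $p$-th root is the Schatten norm $\|X\|_p$. For $p=\lceil\ln K\rceil$ we have $\lmax(X)\le\|X\|_p\le e\,\lmax(X)$. For $P_j\in\cC$, the function $\tr(\sum_jx_jP_j)^p$ is a polynomial objective on $\RR^n_+$. Theorems~\ref{thm:cover} and~\ref{thm:greedy} now give the following.

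\begin{cor}\label{cor:sdp}
Online covering with the objective $\|\sum_jx_jP_j\|_p$ has a $4p^2\ln(1+2d)$-competitive algorithm, and with the objective $\lmax(\sum_jx_jP_j)$ an $O(\log^2K\log d)$-competitive algorithm. For load balancing with positive semidefinite loads, the greedy algorithm is $p^2$-competitive for $\|\cdot\|_p$ and $e\lceil\ln K\rceil^2$-competitive for $\lmax$.
\end{cor}

\begin{rem}
Let $h$ be a homogeneous polynomial of degree $K$ that is hyperbolic in a direction $w$, so that the roots $\lambda_i(x)$ of $\lambda\mapsto h(\lambda w-x)$ are real. Its closed hyperbolicity cone is $\{x:\min_i\lambda_i(x)\ge0\}$. The power sum $\sum_i\lambda_i(x)^p$ is a homogeneous polynomial by Newton's identities. It is convex on the cone because $\sum_i|\lambda_i(x)|^p$ is convex~\cite{BGLS01}. It is non-decreasing because the ordered roots do not decrease when a vector of the cone is added to $x$~\cite{HL13}. Hence Corollary~\ref{cor:sdp} holds verbatim for every hyperbolicity cone.
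\end{rem}

A lifting argument reaches norms that are not polynomial.

\begin{cor}
For every unitarily invariant norm $N$, load balancing with positive semidefinite loads has a deterministic $O(\log^4K)$-competitive algorithm.
\end{cor}

\begin{proof}
Let $L=\lfloor\log_2K\rfloor+1$, and let $\phi(k)$ be the norm of a rank-$k$ orthogonal projection. For a tuple $X=(X_0,\dots,X_{L-1})\in\cC^L$ put
\[ G(X)=\max_\ell\ \phi(2^\ell)\max\{\lmax(X_\ell),\,2^{-\ell}\tr X_\ell\}. \]
This is the largest eigenvalue of a positive semidefinite block-diagonal matrix of order $L(K+1)$ that depends linearly on $X$. So Corollary~\ref{cor:sdp} gives the ratio $O(\log^2K)$ for $G$. Replace each option $y$ by all tuples $(y_\ell)$ with $0\preceq y_\ell\preceq L\lmax(y)I$ and $\sum_\ell y_\ell\succeq y$. Run the algorithm for $G$, and in each round take an original option that gave rise to the chosen tuple. Ky Fan's dominance theorem gives $N(X_\ell)\le G(X)$. Hence the true load has norm at most $L\cdot G(X)$, where $X$ is the final tuple.

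Let the optimal load $Y$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_K$, and let $\Pi_\ell$ project onto its eigenvectors with indices in $[2^\ell,2^{\ell+1})$. Every $y\in\cC$ satisfies the pinching inequality $y\preceq L\sum_\ell\Pi_\ell y\Pi_\ell$. So the optimum may replace each of its options $y$ by the tuple $(L\Pi_\ell y\Pi_\ell)_\ell$. The total is $(L\Pi_\ell Y\Pi_\ell)_\ell$, whose $G$-value is at most $L\max_\ell\phi(2^\ell)\lambda_{2^\ell}\le L\cdot N(Y)$. The ratio is thus $L^2\cdot O(\log^2K)$.
\end{proof}

\subsection{Online Set Cover with Polynomial Costs}

There are $n$ sets, and a collection with indicator vector $X$ costs $f(X)$, where $f$ is an objective on $\RR^n_+$. An oblivious adversary presents $r$ elements, each contained in at most $d$ sets. Every element must be covered on arrival, and purchases are irrevocable. The natural relaxation has a large integrality gap, so we interleave multiplicative updates with purchases and take prices at the \emph{integral} solution.

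\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Set Cover Algorithm.} Let $L=1+\lceil\log_2d\rceil$, and give each set the weight $w_j=2^{1-L}$. While the current element is uncovered, let $J$ be the family of sets containing it, and let $\pi_j=f(X+e_j)-f(X)$ for $j\in J$.
\begin{itemize}
\item If $\pi_j=0$ for some $j\in J$, buy $j$.
\item Otherwise perform a \emph{trial}: pick $j\in J$ with probability proportional to $1/\pi_j$, buy it with probability $w_j$, and double $w_j$ if it is not bought.
\end{itemize}
\end{minipage}}
\medskip

A set of weight $1$ is bought when picked, so each set is picked at most $L$ times. The algorithm runs in polynomial time given the values of $f$.

\begin{thm}
If $f$ is $(p,\Lambda)$-regular, the algorithm is $\big(4\Lambda L(1+p+\ln r)\big)^p$-competitive. This is $O(p^2\log d\,(p+\log r))^p$ for polynomial objectives of degree $p$, and $O(p\log d\,(p+\log r))^p$ for the objectives of Lemma~\ref{lem:mono}.
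\end{thm}

\begin{proof}
Let $z$ be the indicator vector of an optimal cover. Consider a trial, condition on the past, and let $X'$ be the solution just before it. Put $Z=\sum_{j\in J}1/\pi_j$ and $w(J)=\sum_{j\in J}w_j$. The expected increase in cost is $\sum_{j\in J}\frac1{\pi_jZ}w_j\pi_j=w(J)/Z$.

Let $j^*$ be the first set of the optimal cover that lies in $J$, and let $m=\max\{1,w(J)\}$. Define $y=me_{j^*}$ if the trial picks $j^*$, and $y=0$ otherwise. By~\eqref{eq:conv},
\[ \E[f(X'+y)-f(X')]\ \ge\ \frac1{\pi_{j^*}Z}\cdot m\pi_{j^*}\ \ge\ \frac{w(J)}Z. \]
Purchases outside trials are free, and there are at most $nL$ trials. Sum over the trials and apply~\eqref{eq:chain} to each outcome. With $X$ the final solution and $Y$ the sum of the vectors $y$, we get $\E f(X)\le(1-\frac1p)\E f(X)+\frac1p\E f(\Lambda Y)$. Let $M\ge1$ be the largest value of $m$ in any trial. Then $Y\le LMz$, so
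\[ \E f(X)\ \le\ \E f(\Lambda LMz)\ \le\ (4\Lambda L)^p\,\E[M^p]\,f(z). \]

To bound $M$, fix an element and its family $J$, and follow the algorithm from the start. Let $S$ be the sum of the purchase probabilities over the trials so far that picked a set of $J$. Let $I$ indicate that no set of $J$ has been bought. Since $(1-w)e^w\le1$, the process $Ie^S$ is a non-negative supermartingale starting at $1$. So the probability that $I=1$ and $S\ge s$ ever hold together is at most $e^{-s}$. While $I=1$ we have $w(J)=|J|2^{1-L}+S\le1+S$. A union bound over the elements gives $\Pr[M>1+s]\le re^{-s}$. Thus $M$ is stochastically dominated by $1+\ln r$ plus a standard exponential variable, and $(\E M^p)^{1/p}\le1+\ln r+p$.
\end{proof}

\subsection{Profit Maximization with Production Costs}

A seller produces the quantities $\mu\in\cC$ at cost $f(\mu)$. Buyer $t$ is described by a compact convex set $\cO_t$ of value--bundle pairs that contains $(0,0)$. For instance, $\cO_t$ may be the convex hull of her integral bundles with their values, which is the fractional problem of~\cite{BCGNN14}. The objective is the total value minus the production cost.

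\begin{cor}\label{cor:profit}
Let $f$ be $(p,\Lambda)$-regular, and suppose that $f(a\mu)\le a^\beta f(\mu)$ for some $\beta>1$ and all $a\in[0,1]$, $\mu\in\cC$. Then the greedy algorithm is $\Lambda^{\beta/(\beta-1)}$-competitive. For a homogeneous polynomial objective of degree $p\ge2$ the ratio is $p^{2p/(p-1)}$.
\end{cor}

\begin{proof}
Let $V^*,Y^*$ belong to an optimal solution, and let $\delta=\Lambda^{-\beta/(\beta-1)}$. Scaling this solution by $\delta$ keeps it feasible. Since $\Lambda\delta\le1$ and $(\Lambda\delta)^\beta=\delta$, inequality~\eqref{eq:guarantee} gives
\[ V-f(\mu)\ \ge\ \delta V^*-f(\Lambda\delta Y^*)\ \ge\ \delta\,(V^*-f(Y^*)).\qedhere \]
\end{proof}

The algorithm posts the price $p[f(\mu_{t-1}+y)-f(\mu_{t-1})]$ for each bundle $y$ and lets the buyer choose. The prices do not depend on her valuation, so the guarantee holds for strategic buyers as well.

\section{Optimal Competitive Ratios}\label{sec:optimal}

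\subsection{An Optimal Algorithm for Fractional Allocation}\label{sec:opt-alg}

\begin{thm}\label{thm:opt}
Let $f$ be a polynomial objective of degree $p$, and let every $\cO_t$ be compact and convex. Then a deterministic online algorithm guarantees $V-f(\mu)\ge V^*-f(\alpha_pY^*)$ against every offline solution.
\end{thm}

For homogeneous $f$ this gives the ratio $\alpha_p^{\,p}$ for load balancing. By the proof of Corollary~\ref{cor:profit}, it gives $\alpha_p^{\,p/(p-1)}$ for profit maximization.

The case $p=1$ is Theorem~\ref{thm:greedy}, so let $p\ge2$ and write $\alpha=\alpha_p$. Put $u_k=(\alpha\sigma_k-1)/(\alpha-1)\in[0,1]$. For $\mu,W\in\cC$ define $\varphi(u)=f((1-u)\mu+uW)$ and
\[ U(\mu,W)=-\frac1p\sum_{k=0}^{p-1}\frac{\varphi(u_k)-\varphi(0)}{u_k}, \]
where the quotient means $\varphi'(0)$ if $u_k=0$.

\begin{lemma}\label{lem:U}
For all $\mu,W,y\in\cC$:
\begin{enumerate}
\item[(i)] $U(\mu,W)\ge f(\mu)-f(W)$;
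\item[(ii)] $U(\mu,\cdot)$ is concave on $\cC$;
\item[(iii)] $U(\mu+y,W+\alpha y)\le U(\mu,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi$ is convex on $[0,1]$, each quotient is at most $\varphi(1)-\varphi(0)$, which gives (i). As a function of $W$, each quotient is convex if $u_k>0$ and affine if $u_k=0$, which gives (ii).

For (iii) it suffices to show that the derivative of $U$ in the direction $(y,\alpha y)$ is non-positive on $\cC\times\cC$. In this direction $\varphi(u)$ changes at the rate
\[ \big(1+(\alpha-1)u\big)\,\ip{\nabla f((1-u)\mu+uW)}{y}. \]
Write this rate as $R(s)$, where $s=(1+(\alpha-1)u)/\alpha$. Then $R$ is a polynomial of degree at most $p$ with $R(0)=0$. It is non-negative on $[\sigma_0,1]$, which corresponds to $u\in[0,1]$, because $f$ is non-decreasing. The points $u=0$ and $u=u_k$ correspond to $s=\sigma_0$ and $s=\sigma_k$. So the derivative of $U$ is a negative multiple of $\sum_kQ(\sigma_k)$, where $Q(s)=(R(s)-R(\sigma_0))/(s-\sigma_0)$ has degree at most $p-1$. By parts (i) and (iii) of Lemma~\ref{lem:nodes},
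\[ \sum_kQ(\sigma_k)=\sum_kQ(\rho_k)=\sum_k\frac{R(\rho_k)}{\rho_k-\sigma_0}\ \ge\ 0, \]
because $R(\rho_0)=0$ and $\rho_k\in(\sigma_0,1]$ for $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $V_t,\mu_t$ be the algorithm's value and load after round $t$. Define
\[ \Phi_t=\max_{(v_i',y_i')\in\cO_i,\ i\le t}\Big\{\sum_{i\le t}v_i'+U\Big(\mu_t,\ \alpha\sum_{i\le t}y_i'\Big)\Big\}-V_t,\qquad\Phi_0=0. \]
In round $t$, map each tentative choice $(v_t,y_t)\in\cO_t$ to the set of $t$-th components of maximizers of this program, with $\mu_t=\mu_{t-1}+y_t$. The set is non-empty and compact, and it is convex by Lemma~\ref{lem:U}(ii). The map has a closed graph since $U$ is continuous. By Kakutani's theorem it has a fixed point, and the algorithm chooses one.

Take a maximizer whose $t$-th component is $(v_t,y_t)$, and let $V',Y'$ be the totals of its earlier components. By Lemma~\ref{lem:U}(iii),
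\[ \Phi_t=V'+U(\mu_{t-1}+y_t,\ \alpha Y'+\alpha y_t)-V_{t-1}\ \le\ V'+U(\mu_{t-1},\alpha Y')-V_{t-1}\ \le\ \Phi_{t-1}. \]
So the final potential is at most $0$. By Lemma~\ref{lem:U}(i) it is at least $V^*+f(\mu)-f(\alpha Y^*)-V$.
\end{proof}

\subsection{Lower Bounds}

Let $H_k$ denote the $k$-th harmonic number.

\begin{thm}\label{thm:lower}
Fix an integer $p\ge1$ and $\varepsilon\in(0,1)$. For each problem below there is an objective $\tr(\sum_jx_jP_j)^p$, with all $P_j\succeq0$, on which every randomized online algorithm has competitive ratio at least
\begin{enumerate}
\item[(a)] $(\alpha_p-\varepsilon)^p$ for fractional load balancing;
\item[(b)] $(\alpha_p-\varepsilon)^{p/(p-1)}$ for fractional profit maximization, if $p\ge2$;
\item[(c)] $((\alpha_p-\varepsilon)\ln d)^p$ for covering, for every $d\ge d_0(p,\varepsilon)$.
\end{enumerate}
For the objective $\lmax$ on $K\times K$ matrices, the ratio is at least $(H_K-1)^2/\pi^2$ for fractional load balancing, and $\Omega(\log^2K\log d)$ for covering when $d\ge4^K$.
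\end{thm}

All of these bounds use one random instance. Let $B$ be a complex $K\times K$ matrix with columns $b_t$. Let $B_+$, with columns $b_t^+$, keep the entries $B_{it}$ with $i\le t$ and have zeros elsewhere. Draw a diagonal matrix $S$ of independent uniform signs $s_1,\dots,s_K$. The options of job $t\in[K]$ are the matrices $S'b_tb_t^*S'$, where $S'$ ranges over the diagonal sign matrices that agree with $S$ in the first $t$ positions. Job $t$ thus reveals only $s_1,\dots,s_t$. Offline, choosing $S'=S$ for every job gives the load $SBB^*S$, which has the same spectrum as $BB^*$.

\begin{lemma}\label{lem:trunc}
Suppose that an algorithm puts non-negative weights of total $h_t$ on the options of job $t$, depending only on $s_1,\dots,s_t$ and on randomness independent of $S$. Let $X$ be its total load. Then every convex, non-decreasing, unitarily invariant function $F$ on the semidefinite cone satisfies
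\[ \E F(X)\ \ge\ F\Big(\sum_t\E[h_t]\,b_t^+(b_t^+)^*\Big). \]
\end{lemma}

\begin{proof}
Condition on $s_1,\dots,s_t$ and on the independent randomness, which fixes the options and weights of job $t$. For each option $S'$, the vector $\xi=SS'b_t$ has conditional mean $b_t^+$, so the conditional mean of $\xi\xi^*$ is at least $b_t^+(b_t^+)^*$. Summing gives $\E[SXS]\succeq\sum_t\E[h_t]\,b_t^+(b_t^+)^*$. By invariance and Jensen's inequality, $\E F(X)=\E F(SXS)\ge F(\E[SXS])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first choose $B$. The Riesz projection $b\mapsto b_+$ keeps the non-negative frequencies of a complex function on the circle. Its norm on $L_q$ is $1/\sin(\pi/q)$ for $1<q<\infty$~\cite{HV00}; the lower bound, which is all we use, is due to Gohberg and Krupnik. So there is a trigonometric polynomial $b$ with $\|b_+\|_{2p}^2>(\alpha_p-\varepsilon/2)\|b\|_{2p}^2$. Let $B_{it}=\hat b(t-i)$. This matrix is banded, so all but $O(1)$ of the diagonal entries of $(BB^*)^p$ equal $\|b\|_{2p}^{2p}$ as $K\to\infty$. The same holds for $B_+$ and $b_+$. Put $G=\tr(BB^*)^p$ and $G_+=\tr(B_+B_+^*)^p$, and fix $K$ large enough that
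\[ G_+\ \ge\ (\alpha_p-\varepsilon/2)^p\,G. \]
Let $F(X)=\tr X^p$. We use one variable for each pair $(t,S')$, so the objective has the stated form and is known in advance. In each part we bound the algorithm's expected performance on the random instance, against a bound on the optimum that holds for every outcome.

\medskip\noindent\emph{(a)} Here $h_t=1$. By Lemma~\ref{lem:trunc} the expected cost is at least $G_+$, while the optimum is at most $G$.

\medskip\noindent\emph{(b)} Let $\Gamma=p(B_+B_+^*)^{p-1}$ be the gradient of $F$ at $B_+B_+^*$, and let $h=(G_+/G)^{1/(p-1)}$. Job $t$ accepts any total weight up to $h$ and has value $(b_t^+)^*\Gamma b_t^+$ per unit of weight. These unit values sum to $pG_+$. With $\bar X=\sum_t\E[h_t]\,b_t^+(b_t^+)^*$, Lemma~\ref{lem:trunc} bounds the expected profit by $\tr(\Gamma\bar X)-F(\bar X)$. This concave function of $\bar X$ is maximized at $B_+B_+^*$, where it equals $(p-1)G_+$. Offline, weight $h$ on $S'=S$ for every job earns $hpG_+-h^pG=h(p-1)G_+$. So the ratio is at least $h$.

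\medskip\noindent\emph{(c)} Let $D=\lfloor d/2^K\rfloor$, and make $D$ copies $x_{t,S',c}$ of each variable. For job $t$, start with $C=[D]$ and repeat until $C$ is empty: present the constraint
\[ \sum_{S'\text{ an option of job }t}\ \sum_{c\in C}x_{t,S',c}\ \ge\ 1, \]
and then delete a uniformly random element of $C$. Each constraint has at most $d$ variables. When a copy is deleted from $C$, its variables carry expected weight at least $1/|C|$. Counting each copy's weight at that moment gives weights as in Lemma~\ref{lem:trunc} with $\E h_t\ge H_D$. Any other weight only increases the cost, so the expected cost is at least $H_D^{\,p}G_+$. Offline, it suffices to set $x_{t,S,c}=1$ for the last copy $c$ of each job, at cost $G$. Since $K$ is fixed, $H_D=(1-o(1))\ln d$.

\medskip\noindent\emph{The largest eigenvalue.} Take $B_{it}=1/(t-i)$ for $i\ne t$, and $B_{tt}=0$. By Hilbert's inequality its operator norm is at most $\pi$. On the other hand,
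\[ \|B_+\|\ \ge\ \frac1K\,\mathbf 1^{\intercal}B_+\mathbf 1=\sum_{k=1}^{K-1}\frac{K-k}{kK}=H_K-1. \]
The arguments of (a) and (c) with $F=\lmax$ give the ratios $(H_K-1)^2/\pi^2$ and $H_D(H_K-1)^2/\pi^2$. For $d\ge4^K$ we have $H_D=\Omega(\log d)$.
\end{proof}

\end{document}
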